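\documentclass[3p,letterpaper]{elsarticle}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}

\title{The Largest Group Codes of Given Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group code, in the sense of Slepian, is the orbit of a unit vector under a finite group of orthogonal matrices. The highest rate of a group code in $\R^n$ with minimum distance $\delta$ is determined to within an absolute additive constant, uniformly in $n$ and in $2^{-n}\le\delta\le1$. No restriction is placed on the group or on the initial vector. There are three regimes, separated by $\delta=n^{-1}$ and $\delta=n^{-3/2}$. To the stated accuracy, the best codes in these regimes are cyclic group codes, permutation codes, and permutation codes combined with phase modulation. For fixed $\delta$ and large $n$, the best rate is $\frac12\log(1/\delta)+O(1)$ per dimension, against $\log(1/\delta)+O(1)$ for unrestricted spherical codes. Every group code has at most $(C/\delta)^{2n/3}$ codewords for an absolute constant $C$, and the exponent $2/3$ cannot be lowered. The converse rests on a structure theorem for finite orthogonal groups, which uses the classification of finite simple groups.
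\end{abstract}

\maketitle

\section{Introduction}
Symmetry is a basic tool in the design of signal sets and vector quantizers. When a group of isometries acts transitively on a code, all decision regions are congruent and all codewords have the same error probability in white Gaussian noise. Slepian made this the definition of a \emph{group code}~\cite{Slepian68}. The class contains phase-shift keying (PSK), binary linear codes under antipodal signaling, permutation codes~\cite{Slepian65}, and, after centering and scaling, all finite geometrically uniform constellations~\cite{Forney91}.

The problem of finding group codes with large minimum distance goes back to Slepian's original paper. Progress has come mainly from restricting the group. Commutative group codes~\cite{Ingemarsson73,BiglieriE76,Loeliger91} lie on flat tori, and Siqueira and Costa~\cite{SiqueiraC08} bounded their size through lattice packings in half the dimension. For reflection groups, Mittelholzer and Lahtonen~\cite{MittelholzerL96} found the best initial vector.

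For arbitrary groups we know of only two earlier bounds, up to a constant factor per dimension. One is the sphere-packing bound $(C/\delta)^n$, which ignores the symmetry. The other is $(n+1)!\,(C/\delta)^{n/2}$, which combines the commutative bound with Collins' sharp form of Jordan's theorem~\cite{Collins07}. The second improves on the first only when $\delta$ is of order $n^{-2}$ or less. These bounds leave open whether noncommutative groups can match unrestricted spherical codes at a fixed distance in high dimension.

This paper determines the highest rate of a group code up to an absolute additive constant. For $\delta\ge1/n$, no finite group gains more than a constant over cyclic groups. For smaller $\delta$, noncommutative groups do gain, and coordinate permutations account for all of the gain. We do not determine the additive constant, so the result does not decide how group codes compare with other codes when $\delta$ is close to~1.

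The converse has two parts. First, every finite orthogonal group has a subgroup of at most exponential index that is commutative apart from alternating groups permuting small subspaces. This builds on an inverse theorem that Green proved in bounding the width of transitive sets~\cite{Green20}. Exponential Jordan-type bounds for groups \emph{without} large alternating composition factors are known~\cite{Weisfeiler,Robinson23}; here such factors must be allowed and located. Second, each of these alternating groups supplies symmetries that move only a few coordinates, and the distance constraint on those symmetries limits the size of the code. Commutators of small support play a similar part in Forney's study of the Hamming distance of codes over noncommutative alphabets~\cite{Forney92}.

Section~\ref{sec:preview} describes the three competing families informally. Section~\ref{sec:background} reviews group codes and states the results on finite groups that we use. Section~\ref{sec:main} gives the main theorem, its consequences, and the constructions. The converse is developed in Section~\ref{sec:converse}, and the longer proofs are collected in Section~\ref{sec:proofs}.

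\section{Preview through Three Families}
\label{sec:preview}
A regular polygon on the unit circle with side $\delta$ has about $1/\delta$ vertices. It uses two dimensions but carries information in only one, the phase. The same is true of any commutative group code in $\R^n$, which can vary at most $n/2$ phases. Coding across these phases gives about $\delta^{-1/2}$ codewords per dimension.

To carry information in amplitudes, one can permute coordinates. A unit vector whose entries take $L$ equally spaced values has spacing about $1/(L\sqrt n)$, and exchanging two adjacent values moves it by about the same amount. Thus $L$ can be as large as
\begin{equation}\label{eq:u}
u=\frac1{\delta\sqrt n}.
\end{equation}
This exceeds $\delta^{-1/2}$ once $\delta<1/n$. The improvement stops at $u=n$, when all entries are distinct. Beyond that point it is better to permute $n/2$ complex coordinates with distinct amplitudes and to modulate their phases independently.

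Table~\ref{tab:families} summarizes the comparison. The main theorem says that no other group, representation, or initial vector improves an entry by more than a constant factor.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Minimum distance & Family & Codewords per dimension\\
\hline
$n^{-1}\le\delta\le1$ & cyclic group codes & $\delta^{-1/2}$\\
$n^{-3/2}\le\delta\le n^{-1}$ & permutation codes & $n^{-1/2}\delta^{-1}$\\
$\delta\le n^{-3/2}$ & permutation codes with PSK & $n^{1/4}\delta^{-1/2}$\\
\hline
\end{tabular}
\caption{The $n$th root of the size of the largest group code, up to a constant factor.}
\label{tab:families}
\end{table}

\section{Background}
\label{sec:background}
Throughout, $c$ and $C$ denote positive absolute constants whose values may change from one occurrence to the next.

\subsection{Spherical Codes and Group Codes}
A set is \emph{$\delta$-separated} if any two of its points are at Euclidean distance at least $\delta$. We always take $0<\delta\le1$. The \emph{rate} of a finite set $X\subset\R^n$ is $n^{-1}\log|X|$.

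\begin{defi}[\cite{Slepian68}]
A \emph{group code} is an orbit $Gx$, where $G\le O(n)$ is finite and $\|x\|=1$. The largest size of a $\delta$-separated group code in $\R^n$ is denoted $M(n,\delta)$.
\end{defi}
The stabilizer of $x$ may be nontrivial, and the code need not span $\R^n$.

By comparing volumes, a $\delta$-separated subset of a ball of radius $\rho$ in $\R^d$ has at most $(1+2\rho/\delta)^d$ points. In the other direction, the caps of chordal radius $\delta$ about a maximal $\delta$-separated subset of the unit sphere cover the sphere. Each cap has relative area at most $\delta^{n-1}$, so the subset has at least $\delta^{-(n-1)}$ points. This is the Chabauty--Shannon--Wyner argument~\cite{EricsonZ01}.

We will often use the inequality
\begin{equation}\label{eq:index}
|Gx|\le[G:G']\,|G'x|\qquad\mbox{for any subgroup $G'\le G$}.
\end{equation}

\subsection{Commutative Group Codes}
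The real irreducible representations of a finite abelian group have dimension one or two. The \emph{rotation rank} of a finite abelian group $Z\le O(d)$ is the number of inequivalent two-dimensional ones that occur in $\R^d$. It is at most half the codimension of the space of vectors fixed by $Z$. The next lemma is a coarse form of the flat-torus bound of~\cite{SiqueiraC08}.

\begin{lemma}\label{lem:torus}
Let $Z\le O(d)$ be finite and abelian, with rotation rank $r$. A $\delta$-separated subset of an orbit $Zy$ has at most $2^d(1+4\pi\|y\|/\delta)^r$ points.
\end{lemma}
\begin{proof}
The one-dimensional constituents contribute at most $2^d$ sign patterns, which settles the case $r=0$. On each of the $r$ other isotypic components, $Z$ acts by complex scalars for a suitable complex structure. The orbit therefore projects into circles of radii $\rho_1,\ldots,\rho_r$ with $\sum_i\rho_i^2\le\|y\|^2$.

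Cut circle $i$ into at most $1+4\pi\rho_i\sqrt r/\delta$ arcs of length at most $\delta/(2\sqrt r)$. A sign pattern and one arc from each circle specify a set of diameter at most $\delta/2$. The number of choices of arcs is at most $(1+4\pi\|y\|/\delta)^r$ by the arithmetic--geometric mean and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Finite Linear Groups}
A complex linear group is \emph{primitive} if it permutes the summands of no nontrivial direct-sum decomposition. We write $\Alt(q)$ and $\Sym(q)$ for the alternating and symmetric groups. For $q\ge7$, the automorphism group of $\Alt(q)$ is $\Sym(q)$. The \emph{standard representation} of either group is its action on the zero-sum vectors of $\C^q$.

We use the following published results. The first two depend on the classification of finite simple groups.
\begin{itemize}
\item[(F1)] (Collins~\cite{Collins07}.) For $d\ge71$, a finite subgroup of $GL(d,\C)$ has an abelian normal subgroup of index at most $(d+1)!$. Hence the bound $(Cd)^d$ holds for all $d$.
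\item[(F2)] (Green~\cite[Prop.~4.2]{Green20}.) Let $d$ be sufficiently large, and let $G$ be a finite primitive group of unitary $d\times d$ matrices whose scalar subgroup has index at least $e^{d/\log d}$. Then $G$ has a normal subgroup isomorphic to $\Alt(q)$ for some $q\ge cd/\log^4d$.
\item[(F3)] (Rasala~\cite{Rasala77}, by restriction from $\Sym(q)$.) For large $q$, every complex irreducible representation of $\Alt(q)$ other than the trivial and standard ones has degree at least $q(q-3)/4$.
\item[(F4)] (Praeger and Saxl~\cite{PraegerS80}.) A primitive permutation group of degree $q$ that does not contain $\Alt(q)$ has order at most $4^q$.
\item[(F5)] (Feit and Thompson~\cite{FeitT61}.) If $p>2d+1$ is prime, a finite subgroup of $GL(d,\C)$ has a normal abelian Sylow $p$-subgroup.
\end{itemize}

\section{The Largest Group Codes}
\label{sec:main}
\subsection{Main Theorem and Consequences}
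Define
\[
\Phi=\Phi(n,\delta)=
\begin{cases}
\delta^{-1/2}, & n^{-1}\le\delta\le1,\\
n^{-1/2}\delta^{-1}, & n^{-3/2}\le\delta\le n^{-1},\\
n^{1/4}\delta^{-1/2}, & \delta\le n^{-3/2}.
\end{cases}
\]
The expressions agree at the two boundaries. Note that $\Phi\ge\delta^{-1/2}\ge1$ always, and that $\Phi\ge u$ when $\delta\ge n^{-3/2}$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $0<\delta\le1$,
\begin{equation}\label{eq:upper}
M(n,\delta)\le(C\Phi)^n.
\end{equation}
If $n$ is even or $\delta\ge2^{-n}$, then also
\begin{equation}\label{eq:lower}
M(n,\delta)\ge(c\Phi)^n.
\end{equation}
\end{thm}

The lower bound is proved in Section~\ref{sec:constructions} and the upper bound in Section~\ref{sec:converse}. Some restriction on $\delta$ is needed for odd $n$, because only $(n-1)/2$ phases are then available.

\begin{coro}\label{coro:half}
For $\delta\ge1/n$, the highest rate of a $\delta$-separated group code is $\frac12\log(1/\delta)+O(1)$. In particular, there is an absolute constant $\delta_0>0$ such that, for each fixed $\delta<\delta_0$, group codes fall short of the Chabauty--Shannon--Wyner bound by a factor exponential in $n$.
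\end{coro}
\begin{proof}
Take logarithms in Theorem~\ref{thm:main}, and compare $(C\delta^{-1/2})^n$ with $\delta^{-(n-1)}$.
\end{proof}

For such $\delta$, an optimal spherical code therefore has exponentially many orbits under its own symmetry group.

\begin{coro}\label{coro:twothirds}
For all $n$ and $\delta$, we have $M(n,\delta)\le(C/\delta)^{2n/3}$. No exponent smaller than $2/3$ is possible with an absolute constant $C$.
\end{coro}
\begin{proof}
The case $n=1$ is trivial. In each regime $\Phi\le\delta^{-2/3}$, with equality at $\delta=n^{-3/2}$. For the second claim, let $n\to\infty$ along this curve.
\end{proof}

\subsection{Constructions}
\label{sec:constructions}
All three constructions are of classical types. We give the estimates needed for (\ref{eq:lower}).

\begin{prop}\label{prop:lower}
Let $n\ge2$ and $r=\lfloor n/2\rfloor$, and let $u$ be as in (\ref{eq:u}).
\begin{enumerate}
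\item[(i)] Some cyclic group generates a $\delta$-separated code with at least $(36\delta)^{-r}$ codewords.
\item[(ii)] If $1\le u\le n$, then $M(n,\delta)\ge(u/4e)^n$.
\item[(iii)] If $u\ge n$, then $M(n,\delta)\ge(nu/6e)^r$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We may assume $\delta\le1/36$. For $r=1$, use a regular polygon with $\lfloor4/\delta\rfloor$ vertices. For $r\ge2$, choose a prime $p$ between $\frac12(3\delta)^{-r}$ and $(3\delta)^{-r}$; then $p\ge2/\delta$.

Let $x=r^{-1/2}(1,\ldots,1)\in\C^r$, and let $g$ be diagonal with independent uniform $p$th roots of unity as entries. Since $|e^{2\pi ij/p}-1|\ge4|j|/p$ for $|j|\le p/2$, a uniform root $\omega$ satisfies
\[
\mathbb E\,e^{-|\omega-1|^2/\delta^2}\le\frac1p+\int_{\R}e^{-16s^2/\delta^2}\,ds\le\delta.
\]
For $0<j<p$, the entries of $g^j$ are again independent and uniform. Markov's inequality gives $\Pr(\|g^jx-x\|<\delta)\le(e\delta)^r$. As $p(e\delta)^r<1$, some $g$ generates a $\delta$-separated orbit of size $p$.

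(ii) Let $L=\lfloor u\rfloor$. Take a vector with entries in $\{1,\ldots,L\}$, each value occurring at most $2n/L$ times, and normalize it. Its distinct permutations are at distance at least $\sqrt2/(L\sqrt n)\ge\delta$. Their number is at least $n!/(2n/L)^n\ge(u/4e)^n$.

(iii) Normalize $(r+1,\ldots,2r)\in\C^r$, whose norm is at most $2r^{3/2}$. Apply all permutations, and multiply the coordinates by arbitrary $p$th roots of unity, where $p=\lfloor u\rfloor$. Codewords with different amplitude patterns are at distance at least $\sqrt2/(2r^{3/2})\ge n^{-3/2}\ge\delta$. Those with the same pattern are at distance at least $2/(p\sqrt r)\ge\delta$. There are $r!\,p^r\ge(nu/6e)^r$ codewords, since $r\ge n/3$.
\end{proof}

In each regime, Proposition~\ref{prop:lower} gives $M(n,\delta)\ge c^n\Phi^{2r}$. This is (\ref{eq:lower}) for even $n$. For odd $n$ one factor $\Phi$ is missing, and $\Phi\le\delta^{-2/3}\le2^n$ when $\delta\ge2^{-n}$.

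\section{Bounds for Arbitrary Groups}
\label{sec:converse}
By (\ref{eq:index}), passing to a subgroup of index at most $C^n$ changes the rate by at most a constant. We first find such a subgroup with a simple form and then count its orbits.

\subsection{Structure of the Generating Group}
Let $U$ be a Euclidean space and $K\le O(U)$. The wreath product $K\wr\Sym(q)$ acts on $U^q$ by permuting the $q$ entries and applying an element of $K$ to each. Its elements with trivial permutation are written $(g_1,\ldots,g_q)$.

\begin{defi}
For a finite group $H\le O(U)$ and $q\ge5$, let $W(H,q)$ be the group generated by $\Alt(q)$ and the elements $(h,h^{-1},1,\ldots,1)$ with $h\in H$.
\end{defi}
By conjugation, $W(H,q)$ contains the elements with $h$ and $h^{-1}$ in any two positions and $1$ elsewhere.

\begin{thm}\label{thm:structure}
Every finite group $G\le O(n)$ has a subgroup $E$ of index at most $C^n$ with the following property. There is an $E$-equivariant linear isometry of $\R^n$ into an orthogonal sum
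\[
U_0\oplus U_1^{q_1}\oplus\cdots\oplus U_t^{q_t}\qquad(t\ge0)
\]
of orthogonal representations of $E$, and there are finite groups $H_j\le K_j\le O(U_j)$, such that for $1\le j\le t$:
\begin{enumerate}
\item[(S1)] $k_j=\dim U_j\ge1$ and $q_j\ge100k_j^{25}$.
\item[(S2)] $E$ acts on $U_0$ through an abelian group and on $U_j^{q_j}$ through a subgroup of $K_j\wr\Alt(q_j)$. If an element of $E$ acts there as $(g_1,\ldots,g_{q_j})$, then $g_ag_b^{-1}\in H_j$ for all $a,b$.
\item[(S3)] $E$ has a normal subgroup $W_j$ that acts on $U_j^{q_j}$ as $W(H_j,q_j)$ and trivially on the other summands.
\item[(S4)] Let $\ell_j$ be the codimension in $U_j$ of the vectors fixed by $H_j$. With $n_0=\dim U_0$ and $n_j=(q_j-1)k_j+\ell_j$, we have $n_0+n_1+\cdots+n_t\le n$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{sec:structureproof}.
\end{proof}

The ambient space may be slightly larger than $\R^n$. For example, $\Sym(n+1)$ acts on $\R^n$, but it permutes coordinates only after one dimension is added. By (S4), the ambient dimension is at most $2n$.

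\subsection{Counting Codewords}
The next lemma converts the distance constraint on an orbit of $W(H,q)$ into constraints on individual entries.

\begin{lemma}\label{lem:wreath}
Let $k=\dim U$ and $W=W(H,q)$, and suppose that the orbit $Wy$ of $y=(y_1,\ldots,y_q)$ is $\delta$-separated. For any $\rho>0$, put
\[
\lambda=1+\frac\rho\delta,\qquad
\Theta=1+\frac{\sqrt2\,\|y\|}{\rho\sqrt q},\qquad
L=\begin{cases}\lambda,&k\le3,\\ \lambda^{2k},&k\ge4.\end{cases}
\]
\begin{enumerate}
\item[(i)] If $Z\le H$ is abelian with rotation rank at most $\sigma\le k/2$, then $\prod_{a=2}^q|Zy_a|\le(C\Theta)^{kq}\lambda^{\sigma(q-1)}$.
\item[(ii)] $|Wy|\le(C\Theta)^{3kq}\,\lambda^{kq}\,(1+L/q)^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:wreathproof}.
\end{proof}

We apply the lemma to each summand $U_j^{q_j}$ with $\rho=\sqrt{k_j/n}$. Omitting the index $j$, this makes $\lambda=1+\sqrt k\,u$. With $L$ as in the lemma and $\sigma=\lfloor\ell/2\rfloor$, define
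\begin{equation}\label{eq:costs}
\alpha=\delta^{-k}\lambda^{kq}(1+L/q)^q,
\qquad
\beta=\delta^{-k/2}\lambda^{\sigma(q-1)}q^qk^{kq}.
\end{equation}
These correspond to two ways of counting. The first counts entries by volume, and the second counts permutations and phases separately. Either may be used on each summand.

\begin{prop}\label{prop:count}
Let $E$ be as in Theorem~\ref{thm:structure}, and let $x$ be a unit vector with $Ex$ $\delta$-separated. Then
\[
|Ex|\le C^n\,\delta^{-n_0/2}\prod_{j=1}^t\min\{\alpha_j,\beta_j\}.
\]
\end{prop}
\begin{proof}
Write $x=(x_0,x_1,\ldots,x_t)$ and $x_j=(x_{j,1},\ldots,x_{j,q_j})$. By (S3), each orbit $W_jx_j$ is $\delta$-separated. The factors $\Theta_j$ from Lemma~\ref{lem:wreath} satisfy
\begin{equation}\label{eq:theta}
\prod_j\Theta_j^{k_jq_j}\le\exp\Big(\sum_j\sqrt{2nk_jq_j}\,\|x_j\|\Big)\le e^{2n},
\end{equation}
by the Cauchy--Schwarz inequality and $\sum_jk_jq_j\le2n$.

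Let $I=\{j:\alpha_j\le\beta_j\}$. By (F1), choose abelian subgroups $Z_j\le K_j$ of index at most $(Ck_j)^{k_j}$. We pass through three subgroups $E_1\ge E_2\ge E_3$ of $E$.

Let $E_1$ consist of the elements that act on $U_j^{q_j}$ in the form $(g,\ldots,g,g')$ for every $j\in I$. Any element of $E$ can be brought to this form by left multiplication by elements of the groups $W_j$, $j\in I$. Indeed, first remove the permutation. Then, for $1<b<q_j$, multiply by the element with $g_1g_b^{-1}$ in position $b$ and its inverse in position $q_j$, which is available by (S2) and (S3). Since the $W_j$ are normal,
\begin{equation}\label{eq:E1}
|Ex|\le|E_1x|\prod_{j\in I}|W_jx_j|.
\end{equation}

Let $E_2\le E_1$ consist of the elements that, on every $U_j^{q_j}$, have trivial permutation and all components in $Z_j$. Then
\begin{equation}\label{eq:E2}
[E_1:E_2]\le\prod_{j\in I}(Ck_j)^{2k_j}\prod_{j\notin I}q_j!\,(Ck_j)^{k_jq_j}
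\le C^n\prod_{j\notin I}q_j^{q_j}k_j^{k_jq_j}.
\end{equation}

For $j\notin I$ and $b\ge2$, the ratio $g_bg_1^{-1}$ defines a homomorphism from $E_2$ to $Z_j\cap H_j$. Let $E_3\le E_2$ consist of the elements for which each such ratio fixes $x_{j,b}$. The group $Z_j\cap H_j$ has rotation rank at most $\sigma_j$, so
\begin{equation}\label{eq:E3}
[E_2:E_3]\le\prod_{j\notin I}\prod_{b=2}^{q_j}|(Z_j\cap H_j)x_{j,b}|
\le C^n\prod_{j\notin I}\lambda_j^{\sigma_j(q_j-1)},
\end{equation}
where the second inequality follows from Lemma~\ref{lem:wreath}(i) and (\ref{eq:theta}).

For $j\notin I$, an element of $E_3$ has the same effect on $x_j$ as $(g_1,\ldots,g_1)$. Hence $E_3x$ lies in an orbit of the direct product of the following abelian groups: the group induced on $U_0$; a copy of $Z_j\times Z_j$ acting as $(g,\ldots,g,g')$ for each $j\in I$; and a copy of $Z_j$ acting as $(g,\ldots,g)$ for each $j\notin I$. Repeated constituents do not raise the rotation rank, so Lemma~\ref{lem:torus} gives
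\begin{equation}\label{eq:last}
|E_3x|\le C^n\,\delta^{-n_0/2}\prod_{j\in I}\delta^{-k_j}\prod_{j\notin I}\delta^{-k_j/2}.
\end{equation}
Combine (\ref{eq:E1})--(\ref{eq:last}) using (\ref{eq:index}), and bound the factors $|W_jx_j|$ by Lemma~\ref{lem:wreath}(ii) and (\ref{eq:theta}).
\end{proof}

It remains to compare the two counts with $\Phi$.

\begin{lemma}\label{lem:costs}
For every $j$, we have $\min\{\alpha_j,\beta_j\}\le(C\Phi)^{n_j}$.
\end{lemma}
\begin{proof}
See Section~\ref{sec:costproof}.
\end{proof}

The upper bound (\ref{eq:upper}) now follows. If $Gx$ is a $\delta$-separated group code, then (\ref{eq:index}), Proposition~\ref{prop:count}, and Lemma~\ref{lem:costs} give
\[
|Gx|\le C^n\,\delta^{-n_0/2}\,\Phi^{n_1+\cdots+n_t}\le(C\Phi)^n,
\]
where the last step uses $\Phi\ge\delta^{-1/2}\ge1$ and (S4).

\section{Proofs}
\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:structure}}
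\label{sec:structureproof}
We begin with two lemmas. The first enlarges a representation so that all superexponential growth comes from permuting subspaces.

\begin{lemma}\label{lem:blocks}
There is an absolute constant $C_0$ with the following property. Every unitary representation $V$ of a finite group $G$, of dimension $d\ge1$, is contained in a unitary representation $\widetilde V$ of dimension at most $2d-1$ that is an orthogonal sum of subspaces, called \emph{blocks}, permuted by $G$. For each block $B$, the group induced on $B$ by its stabilizer has order at most $C_0^{\dim B}$ modulo scalars.
\end{lemma}
\begin{proof}
We use induction on $d$ and replace $G$ by its image. If $V$ is reducible, treat two complementary summands separately. If $V$ is irreducible and imprimitive, it is induced from a smaller representation $V'$ of a subgroup, and the translates of $V'$ are orthogonal~\cite[Lem.~2.2]{Green20}. In that case take the representation induced from $\widetilde{V'}$.

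Suppose $V$ is primitive. If the scalar subgroup has index at most $C_0^d$, take $V$ as the only block. Abelian normal subgroups of a primitive group are scalar, so by (F1) we can choose $C_0$ large enough that the remaining case has $d$ as large as we wish and satisfies the hypothesis of (F2).

Thus $G$ has a normal subgroup $\Alt(q)$ with $q\ge cd/\log^4d$. By Clifford's theorem and primitivity, the restriction of $V$ to this subgroup is a multiple of one nontrivial irreducible representation $D$. By (F3), $D$ is standard. Conjugation gives a homomorphism $G\to\Sym(q)$, through which $G$ acts on $D\subset\C^q$. Hence $V\cong D\otimes F$, where $F=\mathrm{Hom}_{\Alt(q)}(D,V)$ has dimension $f=d/(q-1)$.

Take $\widetilde V=\C^q\otimes\widetilde F$, with blocks $e_a\otimes B$ for the coordinate vectors $e_a$ and the blocks $B$ of $\widetilde F$. The group induced on $e_a\otimes B$ is a subgroup of that induced on $B$. For large $d$ we have $q\ge2f+1$, so
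\[
\dim\widetilde V\le q(2f-1)=2d+2f-q\le2d-1.
\]
\end{proof}

The second lemma attaches a subgroup to each nonabelian composition factor. It is due to Wielandt~\cite{Wielandt39}, and we include a proof. Call a subgroup of a finite group an \emph{atom} if it is subnormal, is perfect, and has exactly one maximal normal subgroup. Its quotient by that subgroup is its \emph{head}.

\begin{lemma}\label{lem:atoms}
A surjective homomorphism $\varphi:G\to\overline G$ of finite groups maps the atoms of $G$ not contained in $\ker\varphi$ bijectively onto the atoms of $\overline G$, preserving heads. The heads of the atoms of $G$ are the nonabelian composition factors of $G$, with multiplicity.
\end{lemma}
\begin{proof}
A nontrivial image of an atom is an atom with the same head. Conversely, let $T$ be an atom of $\overline G$, and consider the family of subnormal subgroups of $\varphi^{-1}(T)$ that map onto $T$.

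This family is closed under intersection. To see this, let $P$ and $Q$ belong to it, and take a subnormal series $\varphi^{-1}(T)=P_0\trianglerighteq\cdots\trianglerighteq P_s=P$. Suppose $Q_i=Q\cap P_i$ maps onto $T$. The iterated commutator $[P_{i+1},Q_i,\ldots,Q_i]$ lies in $P_{i+1}$. If it is long enough, it also lies in $Q_i$, which is subnormal in $P_i$. It maps onto $T$ because $T$ is perfect. Thus $Q_{i+1}$ maps onto $T$, and by induction so does $P\cap Q$.

Let $W$ be the smallest member of the family. Its commutator subgroup is also a member, so $W$ is perfect. Every proper normal subgroup of $W$ maps into the maximal normal subgroup of $T$, so $W$ is an atom. If a different atom $W'$ mapped onto $T$, then both $W$ and $W'\cap\ker\varphi$ would lie in the maximal normal subgroup of $W'$. This is impossible, since their product is $W'$.

The last assertion follows by induction on $|G|$, taking $\ker\varphi$ to be a maximal normal subgroup.
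\end{proof}

We now prove the theorem in five steps. Apply Lemma~\ref{lem:blocks} to $\C^n$, so that $\R^n\subset\C^n\subset\widetilde V$ and $\dim\widetilde V<2n$. Dimensions are complex until Step~5.

\medskip\noindent\underline{\emph{Step 1: A forest of subspaces.}}
For each orbit of $G$ on blocks, choose a maximal chain of subgroups from a block stabilizer up to $G$. The cosets form a rooted tree on which $G$ acts, with the blocks of that orbit as leaves. The stabilizer of an internal vertex acts primitively on its children.

For a vertex $v$, let $\widetilde V_v$ be the sum of the blocks at or below $v$. For internal $v$, let $G^v$ be the permutation group induced on the children. For a leaf, let $G^v$ be the group induced on the block, modulo scalars. Call $v$ \emph{giant} if it has $q\ge7$ children and $G^v\supseteq\Alt(q)$.

The forest has fewer than $4n$ vertices, and $q!\le4^q$ for $q\le6$. By (F4) and Lemma~\ref{lem:blocks},
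\begin{equation}\label{eq:nongiant}
\prod_{v\ \text{not giant}}|G^v|\le C^n.
\end{equation}

Let $A$ be the abelian normal subgroup of elements that act as a scalar on every block. List the vertices $v_1,v_2,\ldots$ with parents before children. Put $G_0=G$, and let $G_i$ be the kernel of $G_{i-1}\to G^{v_i}$. This is a subnormal series ending at $A$, and $G_{i-1}/G_i$ is isomorphic to a subnormal subgroup of $G^{v_i}$. At a giant vertex, that subgroup is trivial, alternating, or symmetric. With (\ref{eq:nongiant}), this shows that the orders of the \emph{abelian} composition factors of $G/A$ have product at most $C^n$.

\medskip\noindent\underline{\emph{Step 2: The subgroup $E$.}}
An atom $W$ of $G$ is \emph{active} at $v$ if it fixes $v$ and has nontrivial image in $G^v$. It is then an atom of the stabilizer of $v$. By Lemma~\ref{lem:atoms}, the orders of the heads of the atoms active at $v$ have product at most $|G^v|$. Moreover, at most one atom is active at a giant vertex, and it induces the alternating group on the children.

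Call an atom \emph{pure} if it is active only at giant vertices. By (\ref{eq:nongiant}), the orders of the heads of all other atoms have product at most $C^n$.

Let $W$ be pure, and consider a block that lies below no active vertex of $W$. Following the path from the root shows that $W$ fixes this block and acts on it by scalars. Being perfect, $W$ acts trivially on it. In particular, $W$ has an active vertex.

No active vertex of $W$ lies below another, and all have the same number $q$ of children, because the head of $W$ is $\Alt(q)$. Every automorphism of $\Alt(q)$ comes from $\Sym(q)$, so these sets of children can be numbered in such a way that $W$ permutes them identically. Let $Y_a$ be the sum of the spaces belonging to the $a$th children. Then $W$ permutes $Y_1,\ldots,Y_q$ as $\Alt(q)$ and is trivial on the orthogonal complement of its \emph{support} $Y_1\oplus\cdots\oplus Y_q$. Put $m=\dim Y_1$, and call $W$ \emph{thin} if $q\ge100m^{25}$.

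For an internal vertex $v$, let $m_v$ be the dimension of the space belonging to any one child. If $W$ is pure and not thin, the logarithm of the order of its head is at most
\[
q\log q\le Cq\sqrt m=\frac{C\,qm}{\sqrt m}\le C\sum_{v:\ W\text{ active at }v}\frac{\dim\widetilde V_v}{\sqrt{m_v}}.
\]
Each giant vertex occurs for at most one $W$. Also, $m_v$ at least doubles at each step toward a root, so
\[
\sum_{v\ \text{internal}}\frac{\dim\widetilde V_v}{\sqrt{m_v}}
=\sum_B\dim B\sum_{v\ \text{above}\ B}m_v^{-1/2}\le2n\sum_{i\ge0}2^{-i/2}.
\]
Hence the orders of the heads of all atoms other than the thin ones have product at most $C^n$.

Let $N$ be the normal subgroup generated by the thin atoms, and set $E=AN$. The abelian composition factors of $G/E$ were bounded in Step~1. By Lemma~\ref{lem:atoms}, the nonabelian ones are the heads of atoms not contained in $E$. Therefore $[G:E]\le C^n$.

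\medskip\noindent\underline{\emph{Step 3: Orthogonal supports.}}
Let $W$ and $W'$ be distinct thin atoms, with parameters $(q,m)$ and $(q',m')$, whose supports share a block. Without loss of generality, an active vertex $v$ of $W$ lies strictly below an active vertex $v'$ of $W'$. We claim that $W\le W'$.

The group $W$ fixes $v'$, and $W'$ is the only atom active there. So $W$ normalizes $W'$. Suppose $W\not\le W'$. For $g\in W'$, the atoms $W$ and $gWg^{-1}$ of $WW'$ have the same nontrivial image in $WW'/W'$, and Lemma~\ref{lem:atoms} makes them equal. Thus $W$ is active at $gv$ for every $g\in W'$, which gives $m\ge q'$. We also have $m'\ge\dim\widetilde V_v\ge q$. Thinness now yields $q>m\ge q'>m'\ge q$, a contradiction.

It follows that $N=W_1\times\cdots\times W_t$, where the $W_j$ are the maximal thin atoms and have pairwise orthogonal supports. The group $A$ fixes every vertex, so it normalizes each $W_j$. Hence each $W_j$ is normal in $E$, and $E$ permutes its subspaces $Y_a$ as the alternating group.

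\medskip\noindent\underline{\emph{Step 4: Wreath coordinates.}}
Fix $W=W_j$. A \emph{swap} is a unitary involution that exchanges two of the $Y_a$ and is the identity on their orthogonal complement; it need not belong to $W$. A \emph{clean 3-cycle} is a product of two swaps that share exactly one index.

We use a linear version of the classical commutator construction of 3-cycles. Suppose $f,f'\in W$ are the identity on all $Y_e$ with $e$ outside $\Sigma$ and $\Sigma'$, respectively. Suppose also that $\Sigma\cap\Sigma'=\{a\}$, $fY_a=Y_b$, and $f'Y_a=Y_{b'}$, with $b,b'\ne a$. Let $s$ be the swap that agrees with $f$ on $Y_a$. Then $s^{-1}f$ is the identity on every $Y_e$ with $e\in\Sigma'$, so it commutes with $f'$. Consequently
\begin{equation}\label{eq:swap}
[f,f']=ff'f^{-1}f'^{-1}=s\cdot(f'sf'^{-1}).
\end{equation}
The factors are swaps on $\{a,b\}$ and $\{b,b'\}$, so this is a clean 3-cycle.

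To find suitable $f$ and $f'$, choose a prime $p$ with $2m+1<p\le4m+2$. Take two $p$-cycles in $\Alt(q)$ whose supports meet in one point, and lift them to elements $g,g'\in W$ of $p$-power order. On each $Y_e$ outside both supports, $g$ and $g'$ commute by (F5). Hence $f=[g,g']$ is the identity outside a set $\Sigma$ of $2p-1$ indices, and it induces a 3-cycle on the indices. Since $q\ge100m$, a suitable conjugate $f'$ of $f$ satisfies the hypotheses above. So $W$ contains a clean 3-cycle, and by conjugation it contains one inducing any prescribed 3-cycle.

Fix a clean 3-cycle $\tau$ that takes $Y_1$ to $Y_2$ and $Y_2$ to $Y_3$, and use it to identify these three spaces. For each $b\ge4$, apply (\ref{eq:swap}) to $\tau$ and a clean 3-cycle that takes $Y_1$ to $Y_b$ and does not involve $Y_2$ or $Y_3$. The result is the product of the coordinate swap on $\{1,2\}$ and a swap on $\{2,b\}$. Use the latter to identify $Y_b$ with $Y_2$. The support of $W$ is now $Y^q$, where $Y=Y_1$, and $W$ contains the coordinate 3-cycles on $\{1,2,b\}$ for all $b\ge3$. These generate $\Alt(q)$.

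Let $K$ be the finite group induced on $Y$ by its stabilizer in $E$. Then $E$ acts on $Y^q$ within $K\wr\Alt(q)$. Define
\[
H=\{h\in K:(h,h^{-1},1,\ldots,1)\in W\}.
\]
Suppose $w=(w_1,\ldots,w_q)\in W$ has at least two components equal to $1$. Then every other component $w_a$ lies in $H$: take the commutator of $w$ with a 3-cycle through $a$ and those two positions. Applying this to $(h,h^{-1},1,\ldots)(h',1,h'^{-1},1,\ldots)$ shows that $H$ is a group.

Next, let $g\in E$ act on $Y^q$ as $(g_1,\ldots,g_q)$. Its commutator with a suitably oriented 3-cycle on $\{a,b,e\}$ lies in $W$. The components of this commutator in those positions are
\begin{equation}\label{eq:three}
g_ag_b^{-1},\qquad g_bg_e^{-1},\qquad g_eg_a^{-1},
\end{equation}
and its other components are $1$. Hence $g_ag_b^{-1}\in H$. The three components in (\ref{eq:three}) have product $1$, so the commutator lies in $W(H,q)$.

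Finally, $\Alt(q)$ is not contained in the unique maximal normal subgroup of $W$, so its normal closure is $W$. Thus $W$ is generated by $\Alt(q)$ and commutators of the form (\ref{eq:three}). This proves $W=W(H,q)$.

\medskip\noindent\underline{\emph{Step 5: Real coordinates.}}
Regard $\widetilde V$ as a real Euclidean space, and put
\[
U=\{y\in Y:(y,-y,0,\ldots,0)\in\R^n\},
\]
where vectors of $Y^q$ are extended by zero. Since $\R^n\cap i\R^n=\{0\}$, the real dimension $k$ of $U$ is at most $m$.

Let $z\in\R^n$ have component $(z_1,\ldots,z_q)$ in $Y^q$. For a suitable 3-cycle $\tau$, the vector $(1-\tau)z\in\R^n$ has $z_a-z_b$ in position $a$ and vanishes outside three positions. Applying $1-\tau'$, with $\tau'$ a 3-cycle through $a$ and two zero positions, shows that
\begin{equation}\label{eq:real}
z_a-z_b\in U\qquad\mbox{for all $a,b$}.
\end{equation}
Every element of $K$ is the first component of an element of $E$ with trivial permutation. Applying that element to $(y,-y,0,\ldots,0)$ and using (\ref{eq:real}) shows that $K$ preserves $U$. So $U^q$ is $E$-invariant.

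By (\ref{eq:real}), all $z_a$ have the same projection $z^\perp$ onto the real orthogonal complement of $U$ in $Y$. The same holds after $(h,h^{-1},1,\ldots,1)$ is applied to $z$, so $H$ fixes $z^\perp$. Thus $W$ fixes the projection of $z$ onto the complement of $U^q$. Since $W$ acts faithfully on $\R^n$, we have $k\ge1$, and (S1) follows.

Do this for each $j$. Let $P$ be the orthogonal projection of $\widetilde V$ onto the complement of $\bigoplus_jU_j^{q_j}$, and put $U_0=P\R^n$. Then $\R^n\subset U_0\oplus\bigoplus_jU_j^{q_j}$. The group $N$ is trivial on $U_0$, so $E$ acts there through $A$. Restricting $H_j$ and $K_j$ to $U_j$ gives (S2) and (S3).

For each $j$, the kernel of $P$ on $\R^n$ contains the zero-sum vectors of $U_j^{q_j}$. It also contains $(hy-y,0,\ldots,0)$ for $h\in H_j$ and $y\in U_j$, as one sees by applying $(h,1,h^{-1},1,\ldots,1)$ to $(y,-y,0,\ldots,0)$. These vectors span a space of dimension $(q_j-1)k_j+\ell_j$. This gives (S4) and completes the proof.

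\subsection{Proof of Lemma~\ref{lem:wreath}}
\label{sec:wreathproof}
For $a\ne b$ and $h\in H$, the element of $W$ with $h$ in position $a$ and $h^{-1}$ in position $b$ either fixes $y$ or moves it by at least $\delta$. Since $\|h^{-1}y_b-y_b\|=\|hy_b-y_b\|$,
\begin{equation}\label{eq:pair}
\|hy_a-y_a\|^2+\|hy_b-y_b\|^2\quad\mbox{is either $0$ or at least $\delta^2$}.
\end{equation}
In other words, the orbit of $(y_a,y_b)$ under the diagonal action of $H$ is $\delta$-separated.

With indices modulo $q$, put $\rho_a=\|(y_a,y_{a+1})\|$ and $\theta_a=1+\rho_a/\rho$. Then $1+\rho_a/\delta\le\lambda\theta_a$. Also $\sum_a\rho_a^2=2\|y\|^2$, which gives $\prod_a\theta_a\le\Theta^q$.

(i) Lemma~\ref{lem:torus}, applied to the diagonal action of $Z$ on $U^2$, gives $|Zy_a|\le(C\theta_a)^k\lambda^\sigma$. Multiply over $a=2,\ldots,q$.

(ii) We first note that
\begin{equation}\label{eq:Horbit}
|Hy_a|\le(C\theta_a)^{2k}L.
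\end{equation}
For $k\ge4$, this is the volume bound in $U^2$. For $k\le3$, it follows from (F1), (\ref{eq:index}), and the estimate in part (i), because the rotation rank is at most~1.

The orbits $Hy_a$ need not be separated, but they cannot all be crowded. Let
\[
S_a=\{h\in H:0<\|hy_a-y_a\|<\delta/2\},\qquad s_a=|S_a|/|H|.
\]
By (\ref{eq:pair}) the sets $S_a$ are disjoint, so $\sum_as_a\le1$. The number of points of $Hy_a$ at distance less than $\delta/2$ from any given point of that orbit is $\mu_a=1+s_a|Hy_a|$. By (\ref{eq:Horbit}) and the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:mu}
\prod_a\mu_a\le(C\Theta)^{2kq}(1+L/q)^q.
\end{equation}

In each distinct orbit among the $Hy_a$, mark a maximal $(\delta/2)$-separated subset. At least a fraction $1/\mu_a$ of $Hy_a$ is marked. Let $\Gamma=H\wr\Sym(q)$, and let $\Omega$ be the set of points of $\Gamma y$ whose entries are all marked. The set $\Gamma y$ is a disjoint union of Cartesian products, one for each distinct rearrangement of $(Hy_1,\ldots,Hy_q)$. Therefore
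\begin{equation}\label{eq:Omega}
|Wy|\le|\Gamma y|\le|\Omega|\prod_a\mu_a.
\end{equation}

Partition $U$ into cubes of side $\delta/(3\sqrt k)$. A cube contains at most one marked point from each orbit, and we claim that it meets at most two of the orbits. Otherwise it contains points $h_ay_a$, $h_by_b$, $h_ey_e$ from three distinct orbits. Some point of $Wy$ has these entries in positions $a,b,e$, because the inverses of $h_a,h_b,h_e$ can be placed in a fourth position. A 3-cycle on $\{a,b,e\}$ moves that point by a positive distance of at most $\delta/\sqrt3$, which is impossible.

Each product of $q$ cubes thus contains at most $2^q$ points of $\Omega$. The products that meet $\Omega$ lie in a ball of radius $\|y\|+\delta\sqrt q/3$ in $\R^{kq}$. The unit ball of $\R^d$ has volume at most $(C/\sqrt d)^d$, so
\[
|\Omega|\le C^{kq}\Big(1+\frac{\|y\|}{\delta\sqrt q}\Big)^{kq}\le(C\Theta\lambda)^{kq}.
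\]
Together with (\ref{eq:mu}) and (\ref{eq:Omega}), this proves (ii).

\subsection{Proof of Lemma~\ref{lem:costs}}
\label{sec:costproof}
Omit the index $j$, and write $\nu=n_j=(q-1)k+\ell\le n$. Write $a\lesssim b$ when $a\le C^{kq}b$. Since $kq\le2\nu$, it suffices to show that $\alpha\lesssim\Phi^\nu$ or $\beta\lesssim\Phi^\nu$. Put $w=\sqrt k\,u=\sqrt{k/n}\,/\delta$, so that $\lambda=1+w$.

If $w\le1$, then $\lambda\le2$ and $L\le4^k$. Hence $\alpha\lesssim\delta^{-k}\le\delta^{-\nu/2}\le\Phi^\nu$.

From now on let $w>1$, so $\lambda\le2w$. Because $2\sigma\le\ell\le k$, we have $\sigma(q-1)+k/2\le\nu/2$. Using $\delta^{-1}\le\sqrt n\,w$ and $(q-1)k\le\nu\le qk$ in (\ref{eq:costs}), we obtain
\begin{equation}\label{eq:beta}
\beta\lesssim n^{k/4}w^{\nu/2}q^qk^{kq}
\le\delta^{-\nu/2}\,n^{-(q-2)k/4}\,k^{5kq/4}\,q^q.
\end{equation}

\medskip\noindent\underline{\emph{Case 1}}: $k\ge4$.
Here $n\ge q$, so (\ref{eq:beta}) gives
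\[
\beta\lesssim\delta^{-\nu/2}\big(k^{5/4}q^{1/k-1/4}\big)^{kq}.
\]
For $k=4$ the quantity in parentheses is a constant. For $k\ge5$ it is at most $k^{5/4}q^{-1/20}\le1$ by (S1). Thus $\beta\lesssim\delta^{-\nu/2}\le\Phi^\nu$.

\medskip\noindent\underline{\emph{Case 2}}: $k\le3$ and $\delta\le n^{-3/2}$.
Here $\Phi=n^{1/4}\delta^{-1/2}\ge n$. Since $q\le n+1$, we have $q^q\lesssim q^{q-2}\lesssim n^{q-2}$. If $k=1$, then $\sigma=0$ and (\ref{eq:costs}) gives
\[
\beta\lesssim\delta^{-1/2}n^{q-2}\le\Phi^{q-1}\le\Phi^\nu.
\]
If $k=2$ or $k=3$, then (\ref{eq:beta}) gives
\[
\beta\lesssim\delta^{-\nu/2}n^{(q-2)/2}\le\delta^{-\nu/2}n^{\nu/4}=\Phi^\nu.
\]

\medskip\noindent\underline{\emph{Case 3}}: $k\le3$, $\delta>n^{-3/2}$, and $q\le n^{1/4}$.
Now $q^q\lesssim q^{q-2}\le n^{(q-2)/4}$, so (\ref{eq:beta}) gives $\beta\lesssim\delta^{-\nu/2}\le\Phi^\nu$.

\medskip\noindent\underline{\emph{Case 4}}: $k\le3$, $\delta>n^{-3/2}$, and $q>n^{1/4}$.
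Here $\delta^{-1}<q^6$ and $u<q^4$, so any fixed positive power of $\delta^{-1}$ or $u$ is $\lesssim1$. Also $L=\lambda\le4u$ and $\Phi\ge\max\{u,1\}$. If $u\le q$, then
\[
\alpha\lesssim u^{kq}\lesssim u^{k(q-1)}\le\Phi^\nu.
\]
If $u>q$, we use $\sigma+1\le k$ to obtain
\[
\beta\lesssim u^{\sigma(q-1)}u^q\lesssim u^{k(q-1)}\le\Phi^\nu.
\]
This covers all cases.

\end{document}
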